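\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{{\bf x}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Coherent structures in Zakharov-Kuznetsov]{On the motion of coherent structures for large solutions of the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Zakharov-Kuznetsov (ZK) equation in $\R^3$ for data of any size, with no symmetry and no rate of spatial decay. We prove that concentrated mass cannot cross the magnetic field lines at a positive speed. In particular, every $L^2$ solution decays on average along every oblique ray, including those inside the radiation cone. We show that a moving coherent structure of mass $M$ and energy $E$ is anchored to a field line and has speed $-6E/M$, as a soliton does. From this we derive an asymptotic monotonicity formula for the energy of every $H^1$ solution. Finally, we prove that a compact solution which stays near a field line cannot stand still.
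\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper deals with the three dimensional Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x(\Delta u+u^2)=0,\qquad \bx=(x,y)=(x_1,x_2,x_3)\in\R\times\R^2, \tag{ZK}
\end{equation}
where $u$ is real valued. It models ion-acoustic waves in a plasma whose magnetic field points along $e_1=(1,0,0)$ \cite{ZK}. The mass and the energy
\[
M(u)=\int u^2,\qquad E(u)=\int e(u),\qquad e(u)=\frac12|\nabla u|^2-\frac13u^3,
\]
are conserved, and the Cauchy problem is globally well-posed in $L^2$ and in $H^1$ \cite{HK}.

Two kinds of motion are known. Solitons $Q_c(x-ct,y)$, $c>0$, travel along the field and satisfy $c=-6E/M$. Linear waves have group velocity $-(3\xi^2+|\eta|^2,2\xi\eta)$ and fill the radiation cone $x\le-\sqrt3|y|$. The soliton resolution conjecture says that there is nothing else.

M\'endez, Mu\~noz, Poblete and Pozo \cite{MMPP} took a step in this direction for large data. They proved decay along a sequence of times in boxes of sublinear size, and decay for all times at distances much larger than $t$. Here we work at the scale $|\bx|\sim t$, which lies between these two regimes and contains both the solitons and the radiation. We ask which velocities a localized part of a solution can have.

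Paths will be written $X(t)=(X_1(t),Y(t))\in\R\times\R^2$. Our first result needs only finite mass.

\begin{thm}[Decay along transverse paths]\label{T1}
Let $u$ be the solution of \eqref{ZK} with data in $L^2(\R^3)$, let $X$ be a Lipschitz path, and let $R>0$.
\begin{enumerate}
\item If $\displaystyle\liminf_{t\to\infty}\int_{|\bx-X(t)|\le R}u^2(t)>0$, then $Y(t)=o(t)$ as $t\to\infty$.
\item Assume that, for some $v\in\R^3\setminus\{0\}$ and every $\rho>0$,
\begin{equation}\label{spread}
\sup_{t\ge0}|X(t+T)-X(t)-vT|+\sup_{t\ge0}\big|\{s\in[0,T]:|Y(t+s)-Y(t)|\le\rho\}\big|=o(T)
\end{equation}
as $T\to\infty$. Then
\[
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{|\bx-X(t)|\le R}u^2(t,\bx)\,d\bx\,dt=0.
\]
\end{enumerate}
\end{thm}

Condition \eqref{spread} holds whenever $\dot X(t)\to v\notin\R e_1$. It also covers paths that follow the field at a nonzero speed while diffusing across it. Solitons show that the second term in \eqref{spread} cannot be dropped.

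\medskip

The second result is a monotonicity formula. Kato's identity \cite{Kato} shows that mass flows to the left where $u$ is small, but solitons carry mass to the right. Energy behaves better: radiation carries positive energy to the left, and solitons carry negative energy to the right. We prove that the net flow is to the left for every solution.

\begin{thm}[Monotonicity of the energy]\label{T2}
Let $u$ be the solution of \eqref{ZK} with data in $H^1(\R^3)$. Let $\psi$ be smooth and nondecreasing, with $\psi'$ compactly supported. Then, for all $0\le\tau_1<\tau_2$,
\begin{equation}\label{mono}
\limsup_{T\to\infty}\int\psi\Big(\frac xT\Big)\big[e(u(\tau_2T))-e(u(\tau_1T))\big]\,d\bx\le0.
\end{equation}
In particular, if $E(u)<0$, then for every $\beta>0$
\begin{equation}\label{neg}
\liminf_{t\to\infty}\int_{x>-\beta t}u_+^3(t,\bx)\,d\bx\ge3|E(u)|.
\end{equation}
\end{thm}

Both theorems come from a result on \emph{coherent structures}. By this we mean a random nonzero solution $w$, together with a path $X$, such that $w(t,\cdot+X(t))$ is stationary and ergodic in time; see Definition \ref{def}. These are the objects that appear when the concentrated part of an arbitrary solution is averaged over long times. A structure has a mean velocity $v$, a mass $M$ and, if it has finite energy, an energy $E$. It is \emph{standing} if $v=0$. It is \emph{anchored} if $Y(t)$ spends a positive fraction of the time in a bounded set.

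\begin{thm}[Speed law]\label{T3}
For every coherent structure of \eqref{ZK} the following holds.
\begin{enumerate}
\item[(a)] The velocity is parallel to the field: $v=v_1e_1$.
\item[(b)] If $v\neq0$, the structure is anchored.
\item[(c)] If the structure is anchored and has finite energy, then $v_1=-6E/M$.
\end{enumerate}
\end{thm}

Thus a structure either stands, or follows a field line at the speed that a soliton with the same ratio $E/M$ would have. In particular, nothing with negative energy moves to the left.

\medskip

Our last theorem rules out standing solutions in the compact and confined case. Call a solution \emph{compact} if, for some path $X$, the set $\{u(t,\cdot+X(t)):t\in\R\}$ is precompact in $H^1$.

\begin{thm}[No standing compact solutions]\label{T4}
Let $u\neq0$ be a compact solution with $Y$ bounded. Then $E(u)\ne0$, and
\[
\lim_{t\to\pm\infty}\frac{X_1(t)}t=-\frac{6E(u)}{M(u)}.
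\]
\end{thm}

The hypothesis on $Y$ is automatic for compact solutions that are radial in $y$. The theorem excludes any such solution with $X_1(t)=o(t)$, however irregular the path is.

\begin{rem}[What remains open]\label{open}
We prove neither soliton resolution nor the replacement of $\liminf$ by $\lim$ that is asked for in \cite{MMPP}. What our method leaves untreated is a standing structure that is not compact or that wanders across the field. Such structures are the only obstacle to averaged decay in the whole sublinear region. Indeed, we show in Section \ref{S4} that for every $H^1$ solution and every $\lambda(T)=o(T)$, either
\begin{equation}\label{strip}
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{|x|\le\lambda(T)}|\nabla u|^2\,d\bx\,dt=0,
\end{equation}
or limits of translates of $u$ form a standing structure.
\end{rem}

Let us describe the proofs. At long wavelengths a structure acts on the linear flow as a point source $u^2\ge0$ of positive strength. If this source moves obliquely, it resonates with long waves and radiates, which stationarity forbids. This gives (a). If it moves along the field, the same computation produces a nonzero quantity, formally a transverse Fourier mode of $\int u\,dx$. This quantity does not depend on the length over which it is measured, and this forces the structure to stay near one line. That gives (b). A transverse virial identity, regularized at $\xi=0$, then gives (c).

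For solutions with good spatial decay, (a) and (b) would follow from the conservation of $\int u\,dx$. The difficulty is that a limit of large solutions is only known to lie in $L^2$ or $H^1$, so that this integral has no meaning. We control the tails in Lemma \ref{tails}, by exchanging the roles of source and observer.

\subsection{Related results and sources of ideas}

Solitons are orbitally stable \cite{dB} and asymptotically stable \cite{CMPS,FHRY}, and so are their well separated sums \cite{PV}. These results concern solutions close to solitons. For large solutions the closest work is \cite{MMPP}, which extends the KdV results of \cite{MP}. Oblique traveling waves are excluded in \cite[Theorem 1.5]{CMPS} under the assumption $\partial_x^{-1}\nabla_yu\in L^2$. Our proof of Theorem \ref{T1} applies to any $H^1$ traveling wave, so it removes this assumption in dimension three. Breathers of a special form are excluded in \cite{FFMP}.

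Several of our tools are borrowed. The energy flux as a source of monotonicity was used by Tao for defocusing gKdV \cite{Tao1}. The vanishing of the free part of a compact solution is also a standard step in his work on attractors \cite{Tao2}. Virial functionals containing $\partial_x^{-1}$ are classical for KP equations \cite{Saut}. The functional in Case 1 of Section \ref{S5} is the one of \cite{MMPP}. We pass to stationary objects by the Krylov-Bogoliubov procedure, treating translations in the spirit of \cite{MV}. The exchange in Lemma \ref{tails} is an instance of the mass transport principle from probability.

\subsection*{Organization of this paper}
Section \ref{S2} contains the conservation laws, the definition of a structure and the linear estimates. Section \ref{S3} proves Theorem \ref{T3}(a),(b) and Theorem \ref{T1}. Section \ref{S4} proves Theorem \ref{T3}(c), Theorem \ref{T2} and Remark \ref{open}. Theorem \ref{T4} is proved in Section \ref{S5}.

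\section{Preliminaries}\label{S2}

\subsection{Local conservation laws}

Put $h=\Delta u+u^2$. Smooth solutions satisfy
\begin{align}
&\partial_t(u^2)+\partial_x\Delta(u^2)+\dv j=0,\qquad j=-2u_x\nabla u+\big(\tfrac43u^3-|\nabla u|^2\big)e_1,\label{mass}\\
&\partial_te=\dv\big(\tfrac12h^2e_1+h\nabla u_x\big)-\partial_x\dv(h\nabla u).\label{energy}
\end{align}
For a weight $\psi(x)$, integration by parts in \eqref{energy} gives
\begin{equation}\label{flux}
\frac d{dt}\int\psi\,e=-\int\psi'k+\frac12\int\psi'''u_x^2,\qquad k=\tfrac12h^2+|\nabla u_x|^2-2uu_x^2.
\end{equation}
Let $g(x)$ be bounded and Lipschitz. We have $\int g^2|D_y^2u|^2=\int g^2(\Delta_yu)^2$, and
\[
\int g^2|u|u_x^2\le\|u\|_{L^3}\|gu_x\|_{L^3}^2\lesssim\|u\|_{L^3}\|gu_x\|_{L^2}\|\nabla(gu_x)\|_{L^2}.
\]
Hence
\begin{equation}\label{coer}
\int g^2k\ge c\int g^2|D^2u|^2-C\big(\|u\|_{H^1},\|g\|_{W^{1,\infty}}\big).
\end{equation}
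Using the weight $\tanh((x-x_0)/\lambda)$ in \eqref{mass} and \eqref{flux}, together with the Gagliardo-Nirenberg inequality and \eqref{coer}, we get Kato's estimates. For $x_0\in\R$, $\lambda\ge1$ and any interval $I$,
\begin{equation}\label{kato}
\int_I\!\int_{|x-x_0|\le\lambda}|\nabla u|^2\le C(\|u_0\|_{L^2})(\lambda+|I|),\qquad
\int_I\!\int_{|x-x_0|\le\lambda}|D^2u|^2\le C(\|u_0\|_{H^1})(\lambda+|I|).
\end{equation}
The flow is continuous in $L^2$ and in $H^1$ \cite{HK}, and smooth data give global smooth solutions \cite{MoP}. So the first bound holds for all $L^2$ solutions, and the second for all $H^1$ solutions.

Fix a constant $C_0$. Let $\cX_0$ be the set of distributional solutions $w$ on $\R\times\R^3$ with
\[
\sup_t\|w(t)\|_{L^2}\le C_0,\qquad \sup_{t,x_0}\int_t^{t+1}\!\!\int_{|x-x_0|\le1}|\nabla w|^2\le C_0.
\]
Let $\cX_1\subset\cX_0$ be the subset on which $\nabla w$ satisfies the same two bounds. For $C_0$ large, a given $L^2$ or $H^1$ solution belongs to $\cX_0$ or $\cX_1$, respectively.

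Elements of $\cX_0$ are weakly continuous in time. Both sets are invariant under space-time translations. By the Aubin-Lions lemma, both are compact for the topology of $L^2_{\rm loc}(\R^4)$. In $\cX_1$, convergence also holds locally in $C_tL^3$ and in $L^2_tW^{1,3}$.

The identities \eqref{mass}--\eqref{flux} hold in $\cX_1$. To see this, mollify in space. The commutator $\partial_x[(w^2)_\delta-w_\delta^2]$ tends to zero in $L^2$ on bounded time intervals and slabs $|x-x_0|\le1$, because $ww_x$ belongs to this space. In particular, the mass is conserved in $\cX_1$.

\subsection{Coherent structures}

Let $\Omega$ be the set of pairs $\omega=(w,X)$, where $w\in\cX_0$ and $X:\R\to\R^3$ is locally absolutely continuous with $X(0)=0$. Time acts on $\Omega$ by
\[
\theta_s(w,X)=\big(w(s+\cdot,X(s)+\cdot),\ X(s+\cdot)-X(s)\big).
\]

\begin{defn}\label{def}
A \emph{coherent structure} is a probability measure $\PP$ on $\Omega$, invariant and ergodic under $\theta$, such that $w\neq0$ almost surely and $\E\int_0^1|\dot X|<\infty$. Its velocity is $v=\E X(1)$, and its mass is $M=\E M(w(0))>0$. It has \emph{finite energy} if $w\in\cX_1$ almost surely, and then $E=\E E(w(0))$. It is \emph{anchored} if, for some $R$,
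\[
\limsup_{T\to\infty}\frac1T\int_0^T\PP(|Y(t)|\le R)\,dt>0.
\]
\end{defn}

By Birkhoff's theorem, $X(t)/t\to v$ almost surely as $t\to\pm\infty$. We write
\[
m(A)=\E\int_{|z|\ge A}w^2(0,z)\,dz.
\]
We will only use that $m(A)\to0$ as $A\to\infty$.

\subsection{Linear waves}

Let $\hat a\in C_c^\infty(\R)$ and $\hat b\in C_c^\infty(\R^2)$. For $0\le\sigma\le1$ set
\[
F_\sigma(s,x,y)=\iint\hat a(\xi)\hat b(\eta)\,e^{i(x\xi+y\cdot\eta+s\xi(\sigma\xi^2+|\eta|^2))}\,d\xi\,d\eta,
\]
and define $a$, $b$ by $a(x)=\int\hat ae^{ix\xi}$, $b(y)=\int\hat be^{iy\cdot\eta}$. For $LN\ge1$, the function
\begin{equation}\label{Phi}
\Phi_{L,N}(t,x,y)=\frac1LF_\sigma\Big(\frac{N^2t}L,\frac xL,Ny\Big),\qquad\sigma=(LN)^{-2},
\end{equation}
solves $\partial_t\Phi+\partial_x\Delta\Phi=0$ with data $L^{-1}a(x/L)b(Ny)$.

\begin{lem}\label{lin}
\begin{enumerate}
\item If $\supp\hat a\subset[-1,1]$ and $\supp\hat b\subset\{\eta_1\ge2\}$, there is $C_1$ such that, for $i=1,2,3$ and uniformly in $\sigma$,
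\[
|F_\sigma(s,\bx)|\lesssim\langle x_i\rangle^{-2}+\langle s\rangle^{-1}\one_{\{|x_i|\le C_1|s|\}}.
\]
\item If $0\notin\supp\hat a$ and $0\notin\supp\hat b$, then $|F_\sigma(s,\bx)|\lesssim\langle s\rangle^{-3/2}$, uniformly for small $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|x_i|>C_1|s|$ with $C_1$ large, integrate by parts twice in the dual variable of $x_i$. The other bounds follow from stationary phase \cite[Chapter VIII]{Stein}. The Hessian of $\xi(\sigma\xi^2+|\eta|^2)$ in the variables $(\xi,\eta_1)$ has determinant $12\sigma\xi^2-4\eta_1^2$, which is at most $-4$ in case (1). The full Hessian has determinant $8\xi(3\sigma\xi^2-|\eta|^2)$, which does not vanish in case (2).
\end{proof}

If $\Psi$ solves the linear equation with Schwartz data and $w\in\cX_0$, then
\begin{equation}\label{duh}
\Big[\int w\Psi\,d\bx\Big]_{-T}^{T}=\int_{-T}^T\!\int w^2\,\partial_x\Psi\,d\bx\,dt.
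\end{equation}
Moreover, $\|\Psi(t)\|_{L^2}$ is constant and $\|\Psi(t)\|_{L^\infty}\to0$ as $|t|\to\infty$. For any center $X(t)$ and any $A>0$,
\begin{equation}\label{split}
\Big|\int w(t)\Psi(t)\Big|\lesssim A^{3/2}\|\Psi(t)\|_{L^\infty}+\|w(t)\|_{L^2(|\bx-X(t)|\ge A)}.
\end{equation}

\section{Transverse motion. Proof of Theorem \ref{T1}}\label{S3}

In this section we fix a structure with $v\ne0$. By \eqref{duh}, \eqref{split} and stationarity, it does not radiate:
\begin{equation}\label{norad}
\lim_{T\to\infty}\E\Big|\int_{-T}^T\!\int w^2\,\partial_x\Psi\,d\bx\,dt\Big|=0.
\end{equation}

\subsection{Setting}

Choose $i$ with $c:=|v_i|>0$. Choose $K\ge1$ so large that the event
\[
G=\big\{|X(t)-tv|\le K+\tfrac c4|t|\ \text{ for all }t\in\R\big\}
\]
has positive probability. Let $a,b$ be as in Lemma \ref{lin}(1). We always assume that
\[
N\le1/K,\qquad C_1N^2\le c/4,\qquad L\ge1/N,\qquad\text{and}\quad L=1/N\ \text{ if }i\neq1.
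\]
Then Lemma \ref{lin} gives
\begin{equation}\label{bound}
|\Phi_{L,N}(t,\bx)|\lesssim\frac1L\Big\langle\frac{x_i}L\Big\rangle^{-2}+\frac{\one_{\{|x_i|\le C_1N^2|t|\}}}{L+N^2|t|}.
\end{equation}
We will study
\[
I_{L,N}=\int_\R\int w^2\,\Phi_{L,N}\,d\bx\,dt,
\]
and the part $I^A_{L,N}$ of this integral that comes from $|\bx-X(t)|<A$.

\begin{lem}[Tails]\label{tails}
There is a constant $C$, independent of $L$, $N$ and $A\ge0$, such that
\[
\E\Big[\one_G\int_\R\int_{|\bx-X(t)|\ge A}w^2\,|\Phi_{L,N}|\,d\bx\,dt\Big]\le C\,m(A).
\]
In particular, $I_{L,N}$ converges absolutely almost surely on $G$.
\end{lem}

\begin{proof}
Write $\bx=X(t)+z$. For each fixed $t$, use the invariance of $\PP$ to replace $\omega$ by $\theta_{-t}\omega$. The left side becomes
\[
\E\int_{|z|\ge A}w^2(0,z)\int_\Gamma|\Phi_{L,N}(t,z-X(-t))|\,dt\,dz,\qquad\Gamma=\{t:\theta_{-t}\omega\in G\}.
\]
It suffices to bound the integral over $\Gamma$ uniformly in $z$ and $\omega$.

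Put $\gamma(t)=z_i-X_i(-t)$. By the definition of $G$, for $t,t'\in\Gamma$,
\begin{equation}\label{gam}
|\gamma(t)-z_i-v_it|\le K+\tfrac c4|t|,\qquad|\gamma(t)-\gamma(t')|\ge\tfrac{3c}4|t-t'|-K.
\end{equation}
The second inequality gives
\begin{equation}\label{occ}
\big|\{t\in\Gamma:|\gamma(t)|\le r\}\big|\lesssim r+K\qquad\text{for all }r>0.
\end{equation}
Since $K\le L$, the first term in \eqref{bound} contributes $O(1)$.

For the second term, the times $|t|\le4K/c$ contribute $O(K/L)$. Let $t\in\Gamma$ satisfy $|t|\ge4K/c$ and $|\gamma(t)|\le C_1N^2|t|$. The first inequality in \eqref{gam} gives $\frac c4|t|\le|z_i|\le2c|t|$. Hence $|\gamma(t)|\lesssim N^2|z_i|$, and by \eqref{occ} these times form a set of measure $O(N^2|z_i|+K)$. On this set the integrand is $O((L+N^2|z_i|)^{-1})$, so the contribution is again $O(1)$.
\end{proof}

\begin{lem}[Long wave limit]\label{long}
As $N\to0$,
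\[
\one_GI_{1/N,N}\longrightarrow\one_G\,M\int_\R F_1(0,sv)\,ds\qquad\text{in }L^1(\PP).
\]
\end{lem}

\begin{proof}
Fix $A$. The change of variables $t=s/N$ gives
\[
I^A_{1/N,N}=\int_\R\int_{|z|<A}w^2\big(\tfrac sN,X(\tfrac sN)+z\big)\,F_1\big(N^2s,NX(\tfrac sN)+Nz\big)\,dz\,ds.
\]
On $G$, for small $N$, Lemma \ref{lin}(1) bounds the factor $F_1$ by $C\langle s\rangle^{-2}$. Almost surely this factor tends to $F_1(0,sv)$ for every $s$, uniformly in $|z|<A$. By Birkhoff's theorem, the bounded functions
\[
s\longmapsto\int_{|z|<A}w^2\big(\tfrac sN,X(\tfrac sN)+z\big)\,dz
\]
converge weakly-$*$, almost surely, to the constant $M-m(A)$. So $\one_GI^A_{1/N,N}$ converges boundedly to $\one_G(M-m(A))\int F_1(0,sv)\,ds$. Now let $A\to\infty$, using Lemma \ref{tails}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(a)}

Suppose that $v\notin\R e_1$. After a rotation in $y$ we have $v=(v_1,0,v_3)$ with $v_3\ne0$, and we take $i=3$. Choose $\hat a\ge0$ nonzero and supported in $[\frac12,1]$. Choose $\hat b\ge0$ such that
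\[
\int_\R F_1(0,sv)\,ds=\frac{2\pi}{|v_3|}\iint\hat a(\xi)\,\hat b\Big(\eta_1,-\frac{v_1\xi}{v_3}\Big)\,d\xi\,d\eta_1>0.
\]
Since $\hat a(0)=0$, we can write $\Phi_{1/N,N}=\partial_x\Psi$ with Schwartz data. By \eqref{norad} and absolute convergence, $I_{1/N,N}=0$ almost surely on $G$. This contradicts Lemma \ref{long}. \qed

\subsection{Proof of Theorem \ref{T3}(b)}

Now $v=v_1e_1$ with $v_1\neq0$, and we take $i=1$. Choose $a,b$ with $\hat a(0)\ne0$ and $b(0)\ne0$. Then
\[
\int_\R F_1(0,sv)\,ds=2\pi\hat a(0)b(0)/|v_1|\neq0.
\]
By Lemma \ref{long} we can fix $N$ such that $\E\one_G|I_{1/N,N}|=:4c_0>0$.

The data of $\Phi_{L,N}-\Phi_{1/N,N}$ have zero integral in $x$, so they are the $x$-derivative of a Schwartz function. By \eqref{norad}, $I_{L,N}=I_{1/N,N}$ almost surely on $G$, for each $L\ge1/N$. By Lemma \ref{tails} we can therefore fix $A$ such that
\begin{equation}\label{core}
\E\one_G|I^A_{L,N}|\ge3c_0\qquad\text{for all }L\ge1/N.
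\end{equation}

Let $\Lambda\geq1$ and let $L$ be large. On $G$, if $|t|\ge\Lambda L$ and $|\bx-X(t)|<A$, then $|x|\ge c|t|/2$. So \eqref{bound} gives $|\Phi_{L,N}|\lesssim L^{-1}\langle t/L\rangle^{-2}$ there. We fix $\Lambda$ so that these times contribute at most $c_0$ to \eqref{core}.

For $|t|\le\Lambda L$, the functions $F_\sigma(N^2t/L,\cdot)$ form a bounded set in the Schwartz class. Hence $|\Phi_{L,N}|\le C_\Lambda L^{-1}\langle Ny\rangle^{-2}$. We fix $R$ so that the times at which $|Y(t)|>R$ contribute at most $c_0$. What is left of \eqref{core} is
\[
\frac1L\int_{-\Lambda L}^{\Lambda L}\PP(|Y(t)|\le R)\,dt\gtrsim c_0\qquad\text{for all large }L.
\]
By stationarity, $|Y(t)|$ and $|Y(-t)|$ have the same law. Thus the structure is anchored. \qed

\subsection{End of proof of Theorem \ref{T1}}\label{KB}

Extend $X$ by a constant to $t<0$. For $T_n\to\infty$, let $\PP_n$ be the law of
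\[
\big(u(t+\cdot,X(t)+\cdot),\ X(t+\cdot)-X(t)\big),\qquad t\text{ uniform in }[0,T_n].
\]
These measures live on a compact set, since $\cX_0$ is compact and the paths are uniformly Lipschitz. A subsequence converges to an invariant measure $\PP$. The function
\[
f(w,X)=\int_0^1\!\int_{|\bx-X(s)|\le R}w^2\,d\bx\,ds
\]
is continuous on this compact set. Every ergodic component of $\PP$ on which $w\neq0$ is a structure.

For (1), suppose that $Y(T_n)/T_n\to\ell\ne0$. The hypothesis gives $f>0$ almost surely, and $\E Y(1)=\ell$. So some ergodic component is a structure with $v\notin\R e_1$. This contradicts Theorem \ref{T3}(a).

For (2), suppose that the averages stay bounded below along $T_n$. Then $\E f>0$, so some ergodic component is a structure. Its paths inherit \eqref{spread}. Hence it has velocity $v\ne0$ and is not anchored, which contradicts Theorem \ref{T3}(b). \qed

\section{The flow of energy. Proof of Theorem \ref{T2}}\label{S4}

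\subsection{Proof of Theorem \ref{T3}(c)}

Let $\PP$ be an anchored structure of finite energy.

\medskip

\noindent{\bf Step 1: a measure that keeps track of the transverse position.}
On $\Omega\times\R^2$ consider the flow $\Theta_t(\omega,y_0)=(\theta_t\omega,y_0+Y(t))$. Let $\pi_T$ be the law of $\Theta_t(\omega,0)$, with $t$ uniform in $[0,T]$. Its first marginal is $\PP$, so $\pi_T$ lies in the unit ball of the dual of $L^1(\Omega;C_0(\R^2))$.

Since the structure is anchored, some sequence $T\to\infty$ gives a nonzero weak-$*$ limit $\pi$. This is a finite positive measure whose first marginal is at most $\PP$. Composition with $\Theta_t$ preserves $L^1(\Omega;C_0(\R^2))$ and changes $\pi_T$ by $O(|t|/T)$. Hence $\pi$ is invariant under $\Theta$. By ergodicity, its first marginal is a positive multiple of $\PP$.

\medskip

\noindent{\bf Step 2: the transverse virial identity.}
Let $\chi\in C_c^\infty(\R^2;\R^2)$ and $B=\chi\cdot\nabla_y+\frac12\dv\chi$. Let $J_\epsilon$ be the Fourier multiplier with symbol $-i\xi/(\xi^2+\epsilon^2)$. The operators $B$ and $J_\epsilon$ are skew-symmetric and commute. The operator $P_\epsilon=\partial_xJ_\epsilon$ is a symmetric contraction, and it tends strongly to the identity as $\epsilon\to0$.

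The functional $V(f)=\frac12\int fJ_\epsilon Bf$ is bounded on bounded subsets of $H^1$, and it is invariant under translations in $x$. For $w\in\cX_1$, the equation gives $\frac d{dt}V(w)=\int(P_\epsilon Bw)(\Delta w+w^2)$. After integration by parts this reads $\frac d{dt}V(w)=W_\epsilon(w)$, where
\[
W_\epsilon(f)=-\sum_{l,l'=2}^3\int\partial_l\chi_{l'}\,\partial_{l'}f\,P_\epsilon\partial_lf+\frac14\int(\Delta\dv\chi)fP_\epsilon f+\int f^2P_\epsilon Bf.
\]
The computation is justified by mollification.

To $(\omega,y_0)$ associate $f=w(0,x,y-y_0)$. Along $\Theta_t$, this function evolves by \eqref{ZK}, up to a translation in $x$. Since $V$ is bounded and $\pi$ is invariant, we obtain $\int W_\epsilon(f)\,d\pi=0$.

Let $\epsilon\to0$, and note that $\int f^2Bf=\frac16\int f^3\dv\chi$. Then take $\chi(y)=y\zeta(y/R)$, with $\zeta=1$ near $0$, and let $R\to\infty$. Dominated convergence applies to both limits. The limiting integrand does not depend on $y_0$, so Step 1 gives
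\begin{equation}\label{vir}
\E\int|\nabla_yw|^2=\frac13\,\E\int w^3.
\end{equation}

\medskip

\noindent{\bf Step 3: the mean velocity.}
Test \eqref{mass} against $\phi(\bx-X(t))$, where $\phi(\bx)=x\zeta(\bx/R)$ and $\zeta$ is now a cutoff in $\R^3$. Integrate over $0\le t\le1$ and take expectations. The boundary terms cancel by stationarity. The mass is conserved, so it is constant by ergodicity. Letting $R\to\infty$, we find
\[
v_1M=\E\int\Big(-3w_x^2-|\nabla_yw|^2+\frac43w^3\Big)=-6E+2\,\E\int\Big(|\nabla_yw|^2-\frac13w^3\Big).
\]
By \eqref{vir}, the last term vanishes. \qed

\begin{lem}\label{fluxlem}
If a structure of finite energy satisfies $\E\int_0^1\|D^2w\|_{L^2}^2\,dt<\infty$, then
\[
\E\int_0^1\!\!\int k(w)\,d\bx\,dt=-v_1E=\frac16v_1^2M.
\]
\end{lem}

\begin{proof}
All the fluxes in \eqref{energy} are now integrable. So the energy is conserved, and it is constant by ergodicity. The argument of Step 3, applied to \eqref{energy}, gives the first equality, because $\int(\frac12h^2+hw_{xx})=\int k$. The second equality is trivial if $v_1=0$. Otherwise it follows from Theorem \ref{T3}(b),(c).
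\end{proof}

\subsection{From solutions to structures}

\begin{prop}\label{prop}
Let $u$ be an $H^1$ solution and let $0\le\varphi\in C_c^\infty(\R^2)$. Let $\lambda_n\to\infty$ and $T_n\ge\lambda_n$. Put $\varphi_n=T_n^{-1}\varphi(t/T_n,x/\lambda_n)$. Then
\[
\liminf_{n\to\infty}\iint\varphi_n\,k(u)\,d\bx\,dt\ge0.
\]
If $\iint\varphi_nk(u)\to0$, then either $\iint\varphi_n|D^2u|^2\to0$, or there is a standing structure carried by limits of translates of $u$.
\end{prop}

\begin{proof}
We pass to subsequences without comment.

\medskip

\noindent{\bf Step 1: a limit measure.}
On the locally compact space $\cX^*=\cX_1\setminus\{0\}$ define
\[
\mu_n=\iint\varphi_n(t,x)\,\delta_{u(t+\cdot,\bx+\cdot)}\,d\bx\,dt.
\]
For every ball $\mathcal B\subset\R^4$, conservation of mass bounds $\int\|w\|_{L^2(\mathcal B)}^2\,d\mu_n$ uniformly in $n$. So the $\mu_n$ are uniformly bounded on compact subsets of $\cX^*$, and they converge vaguely to a measure $\mu$. A fixed translation changes $\varphi_n$ by $O(T_n^{-1}\lambda_n^{-1})$. Hence $\mu$ is invariant under all space-time translations.

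Write $k=k_2+k_3$, where
\[
k_2=\tfrac12(\Delta w)^2+|\nabla w_x|^2,\qquad k_3=w^2\Delta w+\tfrac12w^4-2ww_x^2.
\]
Fix a smooth $\zeta\ge0$ of integral one, supported in the unit ball of $\R^4$, and put $K_l(w)=\iint\zeta k_l$. By \eqref{kato},
\[
\iint\varphi_nk(u)=\int(K_2+K_3)\,d\mu_n+O(\lambda_n^{-1}).
\]
The function $K_2$ is nonnegative and lower semicontinuous, and $K_3$ is continuous. With $B_1$ the unit ball of $\R^3$, the H\"older and Sobolev inequalities give
\[
|K_3(w)|\lesssim\delta(w)H(w),\qquad\delta(w)=\sup_{|t|\le1}\|w(t)\|_{L^3(B_1)},\qquad H(w)=\int_{-1}^1\|w\|_{H^2(B_1)}^2\,dt.
\]
The function $\delta$ is continuous, and the sets $\{\delta\ge\delta_0\}$, $\delta_0>0$, are compact in $\cX^*$. By \eqref{kato}, $\int H\,d\mu_n\le C$, and therefore $\int H\,d\mu\le C$. It follows that $\int K_3\,d\mu_n\to\int K_3\,d\mu$ and
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\iint\varphi_nk(u)\ge\int(K_2+K_3)\,d\mu.
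\end{equation}

\medskip

\noindent{\bf Step 2: decomposition into structures.}
Let $w\in\cX^*$. Let $r_i(t,\cdot)>0$ be the marginal of $w^2(t)$ on the $i$-th axis, convolved with a fixed Gaussian. By \eqref{mass},
\[
\partial_tr_i+\partial_iq_i=0,\qquad\|q_i(t)\|_{L^1\cap L^\infty}\le C.
\]
For $0<p<1$, let $X_i(t,p)$ be the $p$-quantile of the probability density $r_i/M(w)$. It is locally Lipschitz in $t$, with derivative $q_i/r_i$. Consequently
\begin{equation}\label{quant}
\int_0^1|\partial_tX_i(t,p)|\,dp\le C/M(w).
\end{equation}

Each $w$ is, in a unique way, a spatial translate of a solution with $X_i(0,\frac12)=0$ for all $i$. Let $\Sigma$ be the set of these centered solutions. By translation invariance, $\mu=\bar\mu\otimes d\bx$ on $\Sigma\times\R^3$. The measure $\bar\mu$ is invariant under the time shift followed by recentering. From $\int H\,d\mu<\infty$ we get
\[
\int_\Sigma\Big(M(w)+\int_0^1\|D^2w\|_{L^2}^2\,dt\Big)\,d\bar\mu<\infty.
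\]

Decompose the finite invariant measure $M\bar\mu$ into ergodic probability measures, $M\bar\mu=\int\PP_\alpha\,d\nu(\alpha)$. On almost every component the mass is a constant $M_\alpha$, and $\E_\alpha\int_0^1\|D^2w\|_{L^2}^2<\infty$. By \eqref{quant} we can choose levels $p_i$ for which $\E_\alpha\int_0^1|\partial_tX_i(t,p_i)|\,dt<\infty$. Centering at these quantiles turns $\PP_\alpha$ into a structure, with some velocity $v_\alpha$. Lemma \ref{fluxlem} and Theorem \ref{T3}(a) now give
\[
\int(K_2+K_3)\,d\mu=\int\frac1{M_\alpha}\E_\alpha\int_0^1\!\!\int k\,d\bx\,dt\,d\nu(\alpha)=\frac16\int|v_\alpha|^2\,d\nu(\alpha).
\]
Together with \eqref{lsc}, this proves the first claim.

Suppose now that $\iint\varphi_nk(u)\to0$. If $\mu\neq0$, almost every $\PP_\alpha$ is standing. If $\mu=0$, then $\int K_3\,d\mu_n\to0$. Hence $\int K_2\,d\mu_n\to0$, which gives $\iint\varphi_n|D^2u|^2\to0$.
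\end{proof}

\subsection{End of proof of Theorem \ref{T2} and of Remark \ref{open}}

By \eqref{flux}, the integral in \eqref{mono} equals
\[
-\frac1T\int_{\tau_1T}^{\tau_2T}\!\!\int\psi'\Big(\frac xT\Big)k(u)\,d\bx\,dt+O(T^{-2}).
\]
Since $\sqrt{\psi'}$ is Lipschitz, \eqref{coer} shows that the inner integral is at least $-C$ at almost every time. Replace the indicator function of $[\tau_1,\tau_2]$ by a smaller smooth nonnegative function that differs from it on a set of measure $\epsilon$. Proposition \ref{prop} then bounds the $\limsup$ by $C\epsilon$. This proves \eqref{mono}.

To get \eqref{neg}, take $\tau_1=0$ and $\tau_2=1$, with $\psi=0$ on $(-\infty,-\beta]$ and $\psi=1$ on $[-\beta/2,\infty)$. Then $\limsup_{t\to\infty}\int\psi(x/t)e(u(t))\le E(u)$, and $e\ge-\frac13u_+^3$.

For Remark \ref{open} we may assume that $\lambda=\lambda(T)\to\infty$. Take $\varphi(t,x)=\vartheta(t)\psi'(x)$, with $\vartheta=1$ on $[0,1]$ and $\psi'=1$ on $[-2,2]$. Integrating \eqref{flux} by parts in time gives
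\[
\frac1T\iint\varphi\Big(\frac tT,\frac x\lambda\Big)k(u)=O\big(\lambda/T+\lambda^{-2}\big)\to0.
\]
If there is no standing structure, Proposition \ref{prop} shows that $T^{-1}\int_0^T\int_{|x|\le2\lambda}|D^2u|^2\to0$. Interpolation with the mass gives \eqref{strip}. \qed

\section{Compact solutions. Proof of Theorem \ref{T4}}\label{S5}

We may take $Y=0$. By \eqref{mass} and compactness, the increments of $X_1$ over times at most $1$ are bounded. So we may also assume that $x(t):=X_1(t)$ is Lipschitz.

Apply the construction of Subsection \ref{KB} on arbitrary time intervals whose lengths tend to infinity. By compactness in $H^1$, every ergodic component is a structure with mass $M(u)$ and energy $E(u)$. It is anchored because $Y=0$. Theorem \ref{T3}(c) therefore gives
\begin{equation}\label{unif}
x(t+T)-x(t)=-\frac{6E(u)}{M(u)}\,T+o(T),\qquad\text{uniformly in }t.
\end{equation}

It remains to exclude $E(u)=0$, which we now assume. We measure the largest retreat of the path by
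\[
D(\nu)=\sup_{s\le t}\big[x(s)-x(t)-\nu(t-s)\big],\qquad\nu>0.
\]
By \eqref{unif}, $0\le D(\nu)<\infty$. There are two cases.

\subsection*{Case 1: $\nu D(\nu)\le A$ along a sequence $\nu\to0$}

Put $L=1/\nu$ and $T=L^2$. By \eqref{unif} there is $t_0$ with $x(t_0+T)-x(t_0)\le L$; otherwise the path would have positive mean speed. By the definition of $D$,
\[
|x(t)-x(t_0)|\le(A+2)L\qquad\text{for }t_0\le t\le t_0+T.
\]
Let $\phi=\psi((x-x(t_0))/L)\,\zeta(y/\sqrt L)$. Here $\psi$ and $\zeta$ are smooth and compactly supported, $\psi'=1$ on $[-A-3,A+3]$, and $\zeta=1$ near $0$. Then
\[
\frac d{dt}\int\phi u=\int\phi_xu^2+\int u\,\partial_x\Delta\phi.
\]
The support of $\phi$ has volume $O(L^2)$. By compactness, $\int_{\supp\phi}|u|=o(L)$ and $\int\phi_xu^2=(M+o(1))/L$ on our time interval. Also $|\partial_x\Delta\phi|\lesssim L^{-2}$. Integrating in time, we obtain $o(L)=ML+o(L)$, a contradiction.

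\subsection*{Case 2: $\nu D(\nu)\to\infty$ as $\nu\to0$}

We rescale around a nearly maximal retreat and show that it must radiate.

\medskip

\noindent{\bf Step 1: rescaling.}
Let $K=100$. There is a sequence $\nu_n\to0$ with $D(K\nu_n)\le D(\nu_n)/K$, since otherwise $\nu D(\nu)$ would be bounded along $\nu=K^{-j}$. Put
\[
L_n=D(\nu_n),\qquad T_n=L_n/\nu_n,\qquad N_n=\sqrt{\nu_n},
\]
so that $\sigma_n=(L_nN_n)^{-2}\to0$. Choose $t_n\in\R$ and $s_n\ge0$ such that the path
\[
z_n(s)=\frac{x(t_n+T_ns)-x(t_n)}{L_n}
\]
satisfies $z_n(s_n)\le-s_n-\frac9{10}$. For all $s\le s'$,
\begin{equation}\label{one}
z_n(s')-z_n(s)\ge-(s'-s)-1,\qquad z_n(s')-z_n(s)\ge-K(s'-s)-\frac1K.
\end{equation}
The first inequality gives $-s-1\le z_n(s)\le-s+\frac1{10}$ on $[0,s_n]$. Hence $s_n^*=\min(s_n,1)$ satisfies $z_n(s_n^*)\le-\frac9{10}$. The second inequality then gives $s_n^*\ge0.008$.

Let $\mu$ be a vague limit of the images of $ds$ under $s\mapsto(s,z_n(s))$. Its first marginal is at most $ds$. By \eqref{one}, $z_n\ge-2/K$ on $[0,K^{-2}]$, and $z_n\le-\frac9{10}+2/K$ on $[s_n^*-K^{-2},s_n^*]$. The paths are uniformly bounded on these intervals. So $\supp\mu$ contains two points $(s,z)$ and $(s',z')$ with
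\begin{equation}\label{retreat}
s'-s\ge2K^{-2},\qquad z'-z\le-\tfrac45.
\end{equation}

\medskip

\noindent{\bf Step 2: absence of radiation.}
Let $\hat a\in C_c^\infty(\R\setminus\{0\})$ and $\hat b(\eta)=g(|\eta|^2)/\pi$, with $g\in C_c^\infty(0,\infty)$. Apply \eqref{duh} and \eqref{split} to the wave \eqref{Phi}, centered at time $t_n$ and position $x(t_n)$. By compactness,
\[
\int_\R\int u^2(t_n+T_ns,\bx)\,F_{\sigma_n}\Big(s,\frac{x-x(t_n)}{L_n},N_ny\Big)\,d\bx\,ds=0.
\]
The inner integral equals $MF_0(s,z_n(s),0)+o(1)$, locally uniformly in $s$. By Lemma \ref{lin}(2), it is $O(\langle s\rangle^{-3/2})$. In the limit,
\begin{equation}\label{lim}
\int F_0(s,z,0)\,d\mu=0,\qquad F_0(s,z,0)=\int g(\kappa)\,a(z+\kappa s)\,d\kappa.
\end{equation}

\medskip

\noindent{\bf Step 3: $\mu$ lies near a line.}
By \eqref{one}, $|z+\kappa s|\ge(\kappa-1)|s|-1$ on $\supp\mu$ for $\kappa>1$. Hence $\kappa\mapsto\int a(z+\kappa s)\,d\mu$ is smooth on $(1,\infty)$. It vanishes there by \eqref{lim}, and so does its derivative $\int s\,a'(z+\kappa s)\,d\mu$.

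Take $\kappa=2K$ and put $\zeta=z+2Ks$. We have shown that the images of $\mu$ and of $s\mu$ under $\zeta$ have Fourier transforms supported at the origin. So they have polynomial densities. By \eqref{one}, any two points of $\supp\mu$ satisfy
\begin{equation}\label{lip}
K|s-s'|\le|\zeta-\zeta'|+1/K.
\end{equation}
Thus the first density is bounded and the second grows at most linearly. They are therefore $p$ and $p(\alpha\zeta+\alpha')$, for some constants $p>0$, $\alpha$, $\alpha'$. Averaging \eqref{lip} over $\zeta'$ close to $\zeta$, we get
\begin{equation}\label{line}
|s-\alpha\zeta-\alpha'|\le K^{-2}\qquad\text{on }\supp\mu.
\end{equation}
The total mass of $\mu$ is infinite, so $\alpha\ne0$. By \eqref{one}, $\zeta$ is bounded above on $\supp\mu\cap\{s<0\}$, so $\alpha>0$. Thus $\mu$ is supported within a bounded distance of the line $z=cs$, where $c=\alpha^{-1}-2K$.

We claim that $c<0$. Otherwise $\alpha^{-1}\ge2K$. For the two points in \eqref{retreat}, estimate \eqref{line} would give
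\[
\zeta'-\zeta\ge2K(s'-s-2K^{-2}),\qquad\text{that is,}\qquad z'-z\ge-4/K.
\]
This contradicts \eqref{retreat}.

\medskip

\noindent{\bf Step 4: resonance.}
Replace $a$ by $a(\cdot/\lambda)$ in \eqref{lim}, so that $\lambda^{-1}\int F_0(s/\lambda,z/\lambda,0)\,d\mu=0$. As $\lambda\to\infty$, the rescaled measures converge vaguely to $(p/\alpha)\,ds$ on the line $z=cs$. Their first marginals remain at most $ds$, and $|F_0|\lesssim\langle s\rangle^{-3/2}$. Hence
\[
0=\int_\R F_0(s,cs,0)\,ds=2\pi\,g(-c)\int\frac{\hat a(\xi)}{|\xi|}\,d\xi.
\]
Since $-c>0$, we may choose $g(-c)\ne0$ and $\hat a\ge0$ nonzero. This contradiction ends the proof. \qed

\end{document}
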